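\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tA}{\widetilde{A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the gluing formula for analytic torsion forms}
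\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the gluing formula for Bismut--Lott analytic torsion forms, for an
arbitrary flat bundle, by extending Vishik's method of transmission conditions
to families. Up to unitary equivalence, the glued operator is a bounded
perturbation of the cut one, and the proof rests on elementary resolvent
identities. It needs neither an adiabatic limit nor the analysis of a Witten
Laplacian, and it treats all form degrees at once.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
Ray and Singer \cite{RS} attached to a flat bundle over a closed Riemannian
manifold a combination of determinants of Hodge Laplacians, the analytic
torsion. The theorems of Cheeger, M\"uller and Bismut--Zhang \cite{Ch,Mu,BZ}
compare it with Reidemeister torsion. Both invariants have versions for
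fibrations: the analytic torsion forms of Bismut and Lott \cite{BL}, and the
Igusa--Klein torsion \cite{Ig02}. Comparisons between these were obtained in
\cite{BG,PZZ2}; see also \cite{PY}.

One route to such a comparison goes through Igusa's axioms of transfer and
additivity \cite{Ig08}. For torsion forms, transfer follows from Ma's
functoriality theorem \cite{Ma}, and additivity amounts to a gluing formula. Zhu
stated this formula, and proved it when there is a suitable fiberwise Morse
function \cite{Zhu15} or when the cutting hypersurface is fiberwise acyclic
\cite{Zhu16}. Its degree zero part was known from work of Vishik \cite{Vi},
Br\"uning--Ma \cite{BM} and Lesch \cite{Le}, among others.

The general case is due to Puchol, Zhang and Zhu \cite{PZZ}, who combine an
adiabatic limit with a Witten deformation. They use absolute boundary conditions
only, and the version below was deduced from theirs in \cite{Zhu22}. So
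\cite{So} studied the problem by analytic surgery. Yan \cite{Yan} found a shorter
proof, using the Witten deformation by a non-Morse function. It relies on his
paper \cite{Yan0} for the convergence of the spectrum and for the degree zero
term, and it requires Agmon-type estimates and control of exponentially small
eigenvalues.

In this paper the deformation is a bounded perturbation, linear in its
parameter, and none of that analysis is needed. We use no earlier gluing formula,
not even in degree zero. What we take from the literature is the existence of the
torsion forms, their basic properties in finite rank, and standard Hodge theory
on manifolds with boundary. These facts are stated in \S\ref{prelim}.

\subsection{Main results}
Let $\pi:M\to S$ be a smooth fibration with closed fiber $Z$ and connected base.
Choose a horizontal bundle $T^HM$ and a vertical metric $g^{TZ}$. Let
$(F,\nabla^F)$ be a flat complex vector bundle on $M$, with any Hermitian metric
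$h^F$.

Suppose that a hypersurface $N$, fibered over $S$ with fiber $Y$, separates $M$
into fibrations $M_1,M_2$ with fibers $Z_1,Z_2$. We assume that the data are of
product type near $N$. This means that on a collar
$(-\varepsilon,\varepsilon)\times N$, whose coordinate $s$ is negative in the
interior of $M_1$, the objects $\pi$, $T^HM$, $\nabla^F$, $h^F$ are pulled back
from $N$, and $g^{TZ}=ds^2+g^{TY}$.

Write $\T(M)$ for the analytic torsion form of $M$. Write $\T_1$ for that of
$M_1$ with absolute boundary conditions, and $\T_2$ for that of $M_2$ with
relative ones. The fiberwise cohomology groups form an exact sequence of flat
bundles on $S$,
\begin{equation}\label{mv}
\cH:\quad\cdots\longrightarrow H^k(Z_2,Y;F)\xrightarrow{\ j\ }H^k(Z;F)
\xrightarrow{\ \rho\ }H^k(Z_1;F)\xrightarrow{\ \p\ }H^{k+1}(Z_2,Y;F)
\longrightarrow\cdots.
\end{equation}
As in \cite{Zhu15}, the first three terms shown have degrees $3k$, $3k+1$,
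$3k+2$. Let $\T_\cH$ be the torsion form of $\cH$ for the $L^2$ metrics.

\begin{thm}\label{main}
Modulo exact forms on $S$,
\[
\T(M)-\T_1-\T_2-\T_\cH=\tfrac12\,\chi(Y)\rank(F)\log 2 .
\]
\end{thm}

This is \cite[Theorem 1.1]{Yan}. Nothing is assumed about cohomology or
orientability, and $S$ need not be compact.

For continuous forms on $S$, we write $\alpha\equiv\beta$ if they have the same
integral over every smooth singular cycle. This relation survives locally uniform
limits and integration over parameters. For smooth forms it means that
$\alpha-\beta$ is exact, by the theorems of Stokes and de Rham.

\subsection{Main ideas}
Multiply $h^F$ by the constant $r^2$ on $M_2$, and leave it unchanged on $M_1$.
Hodge theory for this discontinuous metric is a boundary problem on
$Z_1\sqcup Z_2$. At $r=1$ it is the problem on $Z$, and at $r=0$ it decouples
into the absolute and relative problems. Let $\T(r)$ and $\T_\cH(r)$ be the
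resulting torsion forms. We show that, modulo exact forms,
\[
\frac{d}{dr}\big(\T(r)-\T_\cH(r)\big)=\frac{r}{1+r^2}\,\chi(Y)\rank(F),
\qquad
\lim_{r\to0}\big(\T(r)-\T_\cH(r)\big)=\T_1+\T_2 .
\]
Integration over $(0,1]$ gives the theorem.

The limit is the delicate point, because the kernel jumps at $r=0$. In degree
zero one can split off the small eigenvalues, but torsion forms are not functions
of the spectrum. We compare whole resolvents instead, using the finite rank
complex
\[
H(Z_1;F)\xrightarrow{\ r\p\ }H(Z_2,Y;F)
\]
as a model. Let $u^2$ be the time variable. Expanding around the operator with
parameter $0$ bounds the error by $C(u^{-1}+ur^2)$. Expanding around the operator
with parameter $r$ bounds it by $C(ur)^{-1}$. The smaller of the two bounds is
$O(u^{-1/3})$ uniformly in $r$, so dominated convergence applies.

Several ingredients are borrowed. The boundary conditions are Vishik's \cite{Vi}.
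The rotation that fixes their domain is the device of Br\"uning--Lesch
\cite{BrL} and Lesch \cite{Le}, and in degree zero the variation formula above
goes back to \cite{Vi,Le}. The discontinuous metric can be viewed as a sharp
version of Yan's deformation, and finite rank models for small eigenvalues appear
in both \cite{PZZ} and \cite{Yan}. The contour integrals follow
\cite[Theorem 2.13]{BL}, and integrating a closed form over a rectangle of
parameters is the method of Bismut--Lebeau \cite{BLe}. What we add is the
extension of Vishik's method to forms of positive degree. Its main steps are the
transgression formula for a moving domain (Theorem \ref{trans}) and the uniform
comparison just described (Theorem \ref{large} and Proposition \ref{limit}).

\subsection{Organization}
Definitions and two resolvent lemmas are collected in \S\ref{prelim}. In
\S\ref{inter} we state four intermediate theorems and derive Theorem \ref{main}
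from them. They are proved, in order, in
\S\S\ref{seclarge}--\ref{secmv}.

\section{Preliminary}\label{prelim}
Put $n=\dim Z$, $m=\dim S$ and $f(z)=ze^{z^2}$. Let $\varphi$ multiply forms of
degree $2k$ by $(2\pi i)^{-k}$, and put $\str=\varphi\Tr_s$. The number operator
of a graded bundle is denoted by $\cN$. For a graded bundle $H$ of finite rank,
\[
\chi(H)=\sum_k(-1)^k\rank H^k,\qquad \chi'(H)=\sum_k(-1)^kk\rank H^k .
\]
Estimates are made at one point of $S$ at a time. Their constants are locally
uniform on $S$, and do not depend on the parameters $u,r,\lambda$.

\subsection{Definition of the torsion forms}\label{defs}
The exterior derivative on $M$ is a flat superconnection
$A'=d^Z+\nabla^E+i_T$ on the bundle $E=\Omega(Z,F)$ of fiberwise forms. Here $T$
is the curvature of $T^HM$. The adjoint superconnection $A''$ is also flat. For
$u>0$ put
\begin{equation}\label{Du}
D_u=\tfrac12\big(u^{-\cN}A''u^{\cN}-u^{\cN}A'u^{-\cN}\big)
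=uV+\omega+u^{-1}\tau ,
\end{equation}
where
\[
V=\tfrac12(d^{Z*}-d^Z),\qquad \omega=\tfrac12(\nabla^{E*}-\nabla^E).
\]
The operators $\omega$ and $\tau$ are bundle endomorphisms along the fibers, of
form degrees $1$ and $2$ on $S$. This $D_u$ is the operator $D_t$ of \cite{BL}
with $t=u^2$. With $H=H(Z;F)\cong\ker V$ and $a=\frac n2\chi(H)$, the torsion
form is
\begin{equation}\label{deft}
\T=-\int_0^\infty\Big\{\str\big(\cN f'(D_u)\big)-\chi'(H)
-\big(a-\chi'(H)\big)f'(iu/2)\Big\}\frac{du}{u}.
\end{equation}

The same formula defines $\T_1$ and $\T_2$. In these cases $H$ is the absolute or
relative cohomology, and $V$ acts on forms of Sobolev class $H^1$ whose normal,
respectively tangential, part vanishes on $Y$. These are elliptic boundary
conditions: $V$ is skew-adjoint, the Hodge decomposition holds, and the resolvent
gains one derivative in each Sobolev space (see \cite[Ch.~5, \S9]{Ta}). By the
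product assumption $\omega$ and $\tau$ preserve the boundary conditions. Hence
$D_u^2$ has the domain of the usual absolute or relative Laplacian. In all three
cases the expression in braces is $O(u)$ as $u\to0$ and $O(u^{-1})$ as
$u\to\infty$, and $\T$ is a smooth even form (\cite[Theorem 3.21]{BL},
\cite[Theorem 2.17]{Zhu15}).

Finally, let $(E,v)$ be a complex of flat bundles of finite rank, with a metric.
Its torsion form $\T(E,v)$ is given by \eqref{deft}, with
$V=\frac12(v^*-v)$, $\omega=\omega^E=\frac12(\nabla^{E*}-\nabla^E)$, $\tau=0$,
$H=H(E,v)$ and $a=\chi'(E)$.

Two standard facts hold in each of these settings. First, let $P$ be the
orthogonal projection onto $\ker V\cong H$. Then the flat connection of $H$ is
$P\nabla^EP$, so that for the induced metric
\begin{equation}\label{omegaH}
\omega^H=P\omega P
\end{equation}
(see \cite[Propositions 2.6 and 3.14]{BL}). Second,
\begin{equation}\label{ms}
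\str f'(D_u)=\chi(H),\qquad \str\big(\cN f'(\omega^H)\big)=\chi'(H).
\end{equation}
To recall why, write $f'(z)=k(z^2)$ and $D=uV+\epsilon K$, with
$K=\omega+u^{-1}\tau$. The $\epsilon$-derivative of $\str f'(D)$ is the supertrace
of the supercommutator $[D,Kk'(D^2)]$, so it vanishes. At $\epsilon=0$ we have
the McKean--Singer formula. The second identity is the case $V=0$, applied in
each degree.

\subsection{Two resolvent estimates}
Let $\|\cdot\|_q$ be the Schatten norm, and fix $p=n+1$. Let $\Gamma$ be the
oriented boundary of the strip $|\operatorname{Re}\lambda|\le1$. Throughout,
$\lambda\in\Gamma\cup\{2\}$.

Consider an operator $D=X+K$, where $X$ is skew-adjoint and $K$ is bounded and of
positive form degree. Its resolvent is the finite sum
\begin{equation}\label{neumann}
R(\lambda)=(\lambda-D)^{-1}
=\sum_{k=0}^m\big((\lambda-X)^{-1}K\big)^k(\lambda-X)^{-1},
\end{equation}
and the spectral theorem gives
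\begin{equation}\label{basic}
\|(\lambda-X)^{-1}\|\le1,\qquad
\|(\lambda-X)^{-1}\|_p\le C|\lambda|\,\|(1-X)^{-1}\|_p .
\end{equation}
By the resolvent identity and Cauchy's theorem,
\begin{equation}\label{cauchy}
f'(D)=\frac1{2\pi i}\int_\Gamma f'(\lambda)R(\lambda)\,d\lambda
=\frac1{2\pi i}\int_\Gamma(2-\lambda)^pf'(\lambda)R(\lambda)R(2)^p\,d\lambda ,
\end{equation}
and likewise for $f$. If $D$ acts only on a closed subspace, we extend
$R(\lambda)$ and $f'(D)$ by zero on the orthogonal complement.

\begin{lem}\label{holder}
Suppose that the resolvents of two such operators $D_1,D_2$ satisfy
$\|R_i(\lambda)\|_p\le C|\lambda|$ and
$\|R_1(\lambda)-R_2(\lambda)\|\le\delta|\lambda|$. Then
$\|f'(D_1)-f'(D_2)\|_1\le C'\delta$.
\end{lem}
\begin{proof}
In the last integral of \eqref{cauchy}, replace the $p+1$ resolvents one at a
time. Each resulting term contains one difference and $p$ resolvents. Apply
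H\"older's inequality and the Gaussian decay of $f'$ on $\Gamma$.
\end{proof}

\begin{lem}\label{schur}
Let $X$ be skew-adjoint, with nonzero spectrum of modulus at least $\mu>0$, and
let $P$ be the projection onto $\ker X$. Let $K=K_0+K_+$ be bounded, with $K_0$
skew-adjoint of form degree zero and $K_+$ of positive form degree. Then
\[
\big\|f'(X+K)-f'(PKP)\big\|_1\le C\,(1+\|K_0\|)^2/\mu ,
\]
where $PKP$ acts on $\ker X$. The constant depends only on bounds for $\|K_+\|$,
$\rank P$ and $\|(1-X-K_0)^{-1}\|_p$.
\end{lem}
\begin{proof}
Let $R$ and $R_P$ be the resolvents of $X+K$ and $PKP$. By \eqref{neumann} and
\eqref{basic}, their operator norms are at most $C$, and their $p$-norms are at
most $C|\lambda|$. Put $Q=1-P$. From
$(\lambda-X-K)R=1$, and the same identity in the other order, we get
\begin{gather*}
QR=X^{-1}Q\big((\lambda-K)R-1\big),\qquad RQ=\big(R(\lambda-K)-1\big)X^{-1}Q,\\
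PRP-R_P=R_PKQRP .
\end{gather*}
The first two operators have norm at most $C|\lambda|(1+\|K_0\|)/\mu$. Since
$R=PRP+QR+PRQ$, it follows that
$\|R-R_P\|\le C|\lambda|(1+\|K_0\|)^2/\mu$. Now use Lemma \ref{holder}.
\end{proof}

\subsection{Complexes of finite rank}
We need the anomaly formula of \cite[Theorem 2.24]{BL}. For a smooth family of
metrics $h_\ell$ on a flat complex $(E,v)$, put
$\nu(E)=\str\big(\frac12h_\ell^{-1}\p_\ell h_\ell\,f'(\omega^E)\big)$. Define
$\nu(H(E,v))$ in the same way from the induced metrics. Then
\begin{equation}\label{anomaly}
\p_\ell\T(E,v)\equiv\nu(E)-\nu\big(H(E,v)\big).
\end{equation}

At a point of $S$, the form $\T(E,v)$ depends only on the pair of operators
$(v,\omega)$. Call such a pair \emph{split} if it is an orthogonal direct sum of
pairs of two kinds: pairs with $v=0$, and pairs
$L\xrightarrow{\mathrm{id}}L$ with the same $\omega$ on both copies of $L$.

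\begin{lem}\label{finite}
The torsion form has the following properties.
\begin{enumerate}[\rm(a)]
\item It is continuous in $(v,\omega)$ as long as $v$ has constant rank.
\item It is unchanged by an even shift of the grading.
\item It vanishes on split pairs.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemmas \ref{holder} and \ref{schur} and by \eqref{ms}, the braces in
\eqref{deft} are $O(\min(u,u^{-1}))$, locally uniformly in $(v,\omega)$. This
gives (a). Part (b) follows from \eqref{ms}. On the two kinds of summand in (c),
$D_u^2$ equals $\omega^2$ and $\omega^2-u^2/4$ respectively. Since
$\Tr\omega^{2k}=0$ for $k>0$ in each degree, the braces vanish.
\end{proof}

\subsection{Transmission conditions}
From now on $E=\Omega(Z_1,F)\oplus\Omega(Z_2,F)$, and $\Pi$ is the projection
onto the second summand. On the collar, write $x=(x_1,x_2)$ as
$x_i=\alpha_i+ds\wedge\beta_i$. For $\theta\in[0,\pi/2]$ and $r=\tan\theta$, let
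$V_r$ be the operator $V$ on pairs of $H^1$ forms that satisfy, on $Y$,
\begin{align}
\alpha_2\cos\theta&=\alpha_1\sin\theta,\label{tang}\\
\beta_1\cos\theta&=\beta_2\sin\theta.\label{norm}
\end{align}
Thus $V_1$ is the operator of the closed manifold $Z$. The operator $V_0$ is
absolute on $Z_1$ and relative on $Z_2$, and for $V_\infty$ these roles are
exchanged. Put $D_{u,r}=uV_r+\omega+u^{-1}\tau$, and let $P_r$ be the projection
onto $\ker V_r$.

Let $\sigma$ be the reflection $s\mapsto-s$. On the collar define
\[
J(x_1,x_2)=(-\sigma^*x_2,\ \sigma^*x_1).
\]
Then $J^2=-1$ and $J^*=-J$. Moreover $J$ commutes with $\cN$, $d^Z$, $\omega$,
$\tau$ and with even functions of $s$. Since $\sigma^*ds=-ds$, the rotation
$e^{\theta J}$ carries the boundary conditions of $V_0$ to those of $V_r$.

Choose an even function $\eta\in C_c^\infty(-\varepsilon,\varepsilon)$ equal to
$1$ near $0$. Let $U_\theta=e^{\theta\eta J}$, extended by the identity outside
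the collar. This unitary operator commutes with $\cN$, $\omega$ and $\tau$, and
\begin{equation}\label{gauge}
U_\theta^{-1}V_rU_\theta=V_0+\theta G,\qquad
G=\tfrac12(B^*-B),\qquad B=d\eta\wedge J .
\end{equation}
The operator $G$ is bounded on every Sobolev space of $Z_1\sqcup Z_2$. So $V_r$
is skew-adjoint and has the same regularity properties as $V_0$. Also, uniformly
in $r$,
\begin{equation}\label{schatten}
\|(1-uV_r)^{-1}\|_p\le C\max(1,u^{-1}).
\end{equation}

\begin{lem}\label{hodge}
Let $0<r\le1$.
\begin{enumerate}[\rm(a)]
\item The map $x\mapsto[r^{-\Pi}x]$ identifies $\ker V_r$ with $H(Z;F)$. For the
resulting metric $h_r$ on $H(Z;F)$,
\[
\omega^{H(Z;F)}=P_r\omega P_r,\qquad
\tfrac12h_r^{-1}\,r\p_rh_r=P_r\Pi P_r .
\]
\item The nonzero spectrum of $V_r$ has modulus at least $cr$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $d$ be the closure of $d^Z$ on the closed manifold $Z$. Put
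$d_r=r^\Pi d\,r^{-\Pi}$, so that $d_r^*=r^{-\Pi}d^*r^\Pi$. Condition \eqref{tang}
puts $x$ in the domain of $d_r$, and \eqref{norm} puts it in that of $d_r^*$.
Thus $\frac12(d_r^*-d_r)$ is a skew-symmetric extension of the skew-adjoint
operator $V_r$, and must equal it. Hodge theory for $d_r$ gives the
identification.

The connection $\nabla^E$ commutes with $d^Z$ and $\Pi$, and it preserves
\eqref{tang}. So it induces the flat connection of $H(Z;F)$, and
\eqref{omegaH} holds as before. Next, let $y_r$ represent a fixed class, with
$r^\Pi y_r\in\ker V_r$. Then $\p_ry_r$ is exact, so $r^\Pi\p_ry_r$ is orthogonal
to $\ker V_r$. Hence $r\p_r\|r^\Pi y_r\|^2=2\|\Pi r^\Pi y_r\|^2$. This proves
(a).

For (b) we compare norms, as in Dodziuk \cite{Do}. If $x=r^\Pi y$ is in the
domain of $d_r$, then
\[
\dist(x,\ker d_r)\le\dist(y,\ker d)\le C\|dy\|\le Cr^{-1}\|d_rx\| .
\]
The nonzero eigenvalues of $-4V_r^2$ are eigenvalues of $d_r^*d_r$, so (b)
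follows.
\end{proof}

Write $W=\ker V_0=W_1\oplus W_2$, where $W_1\cong H(Z_1;F)$ and
$W_2\cong H(Z_2,Y;F)$. Extend $\p:W_1\to W_2$ by zero on $W_2$. By exactness of
\eqref{mv}, the cohomology of $(W,\p)$ has the same rank as $H(Z;F)$ in each
degree.

\begin{lem}\label{connecting}
We have $P_0BP_0=\p$.
\end{lem}
\begin{proof}
The sequence \eqref{mv} is the long exact sequence obtained by restricting to
$Z_1$ the complex $\{x\in E:\alpha_1=\alpha_2\text{ on }Y\}$, which computes
$H(Z;F)$. A form $x_1\in W_1$ extends to the element $(x_1,\eta\sigma^*x_1)$ of
this complex. The differential of the extension is
$(0,d\eta\wedge\sigma^*x_1)=Bx_1$, so $P_0Bx_1=\p x_1$. For $x_2\in W_2$, the
form $Bx_2=(-d^Z(\eta\sigma^*x_2),0)$ is exact on $Z_1$, so $P_0Bx_2=0$.
\end{proof}

\section{Intermediate Results}\label{inter}
For $b\ge0$ let $D^W_b=\frac b2(\p^*-\p)+P_0\omega P_0$, acting on $W$. Define
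\[
\Phi_r(u)=\str\big(\cN f'(D_{u,r})\big),\quad
\Psi_r(u)=\str\big(\Pi f'(D_{u,r})\big),\quad
\Phi^W(b)=\str\big(\cN f'(D^W_b)\big).
\]

\begin{thm}\label{large}
For $u\ge1$,
\begin{align}
\big\|f'(D_{u,r})-f'(P_r\omega P_r)\big\|_1&\le\frac{C}{ur}
&&(0<r\le1),\label{largeA}\\
\big\|U_\theta^{-1}f'(D_{u,r})U_\theta-f'(D^W_{ur})\big\|_1
&\le\frac{C(1+ur)^2}{u}&&(0\le r\le1).\label{largeB}
\end{align}
\end{thm}

\begin{thm}\label{small}
For $0<u\le1$, uniformly in $r\in[0,1]$,
\[
\Phi_r(u)=\Phi_0(u)+O(u),\qquad
\Psi_r(u)=\chi(W_2)+\frac{r^2}{1+r^2}\,\chi(Y)\rank(F)+O(u).
\]
\end{thm}

\begin{thm}\label{trans}
For $u,r>0$ we have $r\p_r\Phi_r(u)\equiv u\p_u\Psi_r(u)$.
\end{thm}

For $0<r\le1$, define $\T(r)$ by \eqref{deft}, using $D_{u,r}$, $H=H(Z;F)$ and
$a=\frac n2\chi(H)$. Since $\chi(H)=\chi(W)$, the integral converges at $0$ by
Theorem \ref{small} and \S\ref{defs}. It converges at $\infty$ by \eqref{largeA}
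and \eqref{ms}.

Let $\cH_r$ be the sequence \eqref{mv} with the following metrics: $r^2$ times
the $L^2$ metric on $W_2$, the metric $h_r$ on $H(Z;F)$, and the $L^2$ metric on
$W_1$. Let $\T_\cH(r)$ be its torsion form. Then $\T(1)=\T(M)$ and
$\T_\cH(1)=\T_\cH$.

\begin{thm}\label{mvthm}
As $r\to0$, we have $\T_\cH(r)\equiv\T(W,r\p)+o(1)$, where $o(1)$ tends to zero
locally uniformly on $S$.
\end{thm}

We now deduce Theorem \ref{main} from these four results.

\begin{prop}\label{variation}
For $0<r\le1$,
\[
\T(M)-\T_\cH\equiv\T(r)-\T_\cH(r)
+\tfrac12\,\chi(Y)\rank(F)\log\frac{2}{1+r^2}.
\]
\end{prop}
\begin{proof}
The counterterms in $\T(r)$ do not depend on $r$. Integrate Theorem \ref{trans}
over $[u_0,u_1]\times[r,1]$ with respect to $d\log u\,d\log r$, and let
$u_0\to0$, $u_1\to\infty$. This gives
\[
\T(1)-\T(r)=-\int_0^\infty\big(\Phi_1(u)-\Phi_r(u)\big)\frac{du}u
\equiv\int_r^1\big(\Psi_\ell(0)-\Psi_\ell(\infty)\big)\frac{d\ell}{\ell}.
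\]
Here $\Psi_\ell(0)$ is given by Theorem \ref{small}, and
$\Psi_\ell(\infty)=\str\big(P_\ell\Pi P_\ell f'(P_\ell\omega P_\ell)\big)$ by
\eqref{largeA}.

In $\cH$, the term $W_2^k$ has the parity of $k$, and $H^k(Z;F)$ has the opposite
parity. So \eqref{anomaly}, \eqref{ms} and Lemma \ref{hodge}(a) give
\[
\T_\cH(1)-\T_\cH(r)\equiv
\int_r^1\big(\chi(W_2)-\Psi_\ell(\infty)\big)\frac{d\ell}{\ell}.
\]
Subtract, and use $\int_r^1\frac{\ell\,d\ell}{1+\ell^2}=\frac12\log\frac2{1+r^2}$.
\end{proof}

\begin{prop}\label{limit}
As $r\to0$, we have $\T(r)-\T(W,r\p)\to\T_1+\T_2$ locally uniformly on $S$.
\end{prop}
\begin{proof}
Recall that $\chi(W)=\chi(H(Z;F))$, that $\chi'(H(W,\p))=\chi'(H(Z;F))$, and that
$\Phi^W(0)=\chi'(W)$. Therefore the terms containing $f'(iu/2)$ cancel, and
\begin{gather*}
\T(r)-\T(W,r\p)-\T_1-\T_2=-\int_0^\infty I_r(u)\frac{du}{u},\\
I_r(u)=\Phi_r(u)-\Phi^W(ur)-\Phi_0(u)+\Phi^W(0).
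\end{gather*}
For fixed $u$, \eqref{gauge} and Lemma \ref{holder} show that $I_r(u)\to0$ as
$r\to0$. For $u\le1$ we have $|I_r(u)|\le Cu$, by Theorem \ref{small} and the
bound $|\Phi^W(b)-\Phi^W(0)|\le Cb$.

Let $u\ge1$. The case $r=0$ of \eqref{largeB} gives
$|\Phi_0(u)-\Phi^W(0)|\le C/u$. Both $\Phi_r(u)$ and $\Phi^W(ur)$ are within
$C/(ur)$ of $\chi'(H(Z;F))$: the first by \eqref{largeA}, the second by Lemma
\ref{schur}. Together with \eqref{largeB}, this yields
\[
|I_r(u)|\le\frac Cu+C\min\Big(ur^2,\frac1{ur}\Big)
\le\frac Cu+C\,(ur^2)^{1/3}(ur)^{-2/3}\le C'u^{-1/3}.
\]
The proposition follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{mvthm} and Proposition \ref{limit},
$\T(r)-\T_\cH(r)\equiv\T_1+\T_2+o(1)$. Let $r\to0$ in Proposition
\ref{variation}.
\end{proof}

\section{The Large Time Contributions}\label{seclarge}
\begin{proof}[Proof of Theorem \ref{large}]
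We apply Lemma \ref{schur} twice, with $K_+=\omega+u^{-1}\tau$. Both times
$X+K_0$ is unitarily equivalent to $uV_r$, so \eqref{schatten} supplies the
required Schatten bound.

First take $X=uV_r$ and $K_0=0$. By Lemma \ref{hodge}(b) we may take $\mu=cur$.
The compressed operator is $P_r\omega P_r+u^{-1}P_r\tau P_r$. By Lemma
\ref{holder}, removing its second term costs $O(u^{-1})$. This proves
\eqref{largeA}.

Next take $X=uV_0$, $K_0=u\theta G$ and $\mu=cu$. Then
$X+K=U_\theta^{-1}D_{u,r}U_\theta$ by \eqref{gauge}, and $\|K_0\|\le Cur$. By
Lemma \ref{connecting}, the compressed operator is
$D^W_{u\theta}+u^{-1}P_0\tau P_0$. Since $|r-\theta|\le r^3$, it differs from
$D^W_{ur}$ by $O(ur^3+u^{-1})$. Lemma \ref{holder} now gives \eqref{largeB}.
\end{proof}

\section{The Small Time Contributions}\label{secsmall}
In this section $0<u\le1$ and $\theta\in[0,\pi/2]$.

\begin{lem}\label{local}
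Let $\zeta$ be a smooth function on $Z_1\sqcup Z_2$ that vanishes near
$\supp d\eta$. Then
\[
\big\|\zeta\big(U_\theta^{-1}f'(D_{u,r})U_\theta-f'(D_{u,0})\big)\big\|_1\le Cu .
\]
\end{lem}
\begin{proof}
Let $R$ and $R'$ be the resolvents of $D_{u,0}$ and $D_{u,0}+u\theta G$, so that
$R'-R=u\theta RGR'$. Put $k=m+p$. Choose smooth functions
$\zeta_1=\zeta,\zeta_2,\dots,\zeta_k$, all vanishing near $\supp d\eta$, with
$\zeta_{l+1}=1$ near $\supp\zeta_l$. They preserve the domain of $V_0$, and
$c_l=[\zeta_l,V_0]$ is bounded. We have $c_l=c_l\zeta_{l+1}$ and
\[
\zeta_lRG=[\zeta_l,R]G=uRc_lRG .
\]
Iterating, we obtain
\[
\zeta(R'-R)=\theta\,u^{k+1}Rc_1Rc_2\cdots Rc_kRGR'.
\]
Expand all the resolvents by \eqref{neumann}. A nonzero term contains at most $m$
factors $\omega+u^{-1}\tau$, each of norm $O(u^{-1})$. For $p$ of the factors
$(\lambda-uV_0)^{-1}$, use the $p$-norm bound $C|\lambda|/u$ from \eqref{basic}
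and \eqref{schatten}. The remaining factors are uniformly bounded. Thus
\[
\|\zeta(R'-R)\|_1\le C|\lambda|^pu^{k+1-m-p}=C|\lambda|^pu .
\]
Now integrate against $f'(\lambda)$ over $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Fix an even function $\zeta\in C_c^\infty(-\varepsilon,\varepsilon)$ equal to $1$
near $0$. It commutes with $U_\theta$. The operator $f'(D_{u,r})$ does not depend
on $\eta$, so we may use Lemma \ref{local} with two different choices of $\eta$.
Apply it to $\zeta$ with $\eta=1$ near $\supp\zeta$, and to $1-\zeta$ with
$\eta=0$ near $\supp(1-\zeta)$. For $L=\cN$ or $L=\Pi$, adding the two results
gives
\[
\str\big(Lf'(D_{u,r})\big)=\str\big(Lf'(D_{u,0})\big)
+\str\big((e^{-\theta J}Le^{\theta J}-L)\,\zeta f'(D_{u,0})\big)+O(u).
\]
For $L=\cN$ the second term on the right is zero. This proves the first claim.

For $L=\Pi$, note that $f'(D_{u,0})$ is diagonal with respect to
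$Z_1\sqcup Z_2$. The diagonal part of $e^{-\theta J}\Pi e^{\theta J}-\Pi$ is
$(1-2\Pi)\sin^2\theta$. Hence
\[
\Psi_r(u)=\Psi_0(u)+\gamma(u)\sin^2\theta+O(u),
\]
with $\gamma(u)$ independent of $\theta$. To find $\gamma$, put $\theta=\pi/2$.
By \eqref{ms}, $\Psi_r(u)$ equals the relative Euler characteristic $\chi(W_2)$
at $\theta=0$, and the absolute one $\chi(H(Z_2;F))$ at $\theta=\pi/2$. These
differ by $\chi(Y)\rank(F)$. So $\gamma(u)=\chi(Y)\rank(F)+O(u)$. Finally,
$\sin^2\theta=r^2/(1+r^2)$.
\end{proof}

\section{The Transgression Formula}\label{sectrans}
As in \cite{BL}, we make the parameters part of the base. The additional
difficulty is that neither $\Pi$ nor $\p_r$ preserves the domain of $V_r$.
However, each of the two flat superconnections preserves one half of the boundary
conditions, and this suffices.

\begin{proof}[Proof of Theorem \ref{trans}]
Let $\widetilde S=S\times\{(u,r):u,r>0\}$. Let $\cA$ be the space of $F$-valued
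forms on $(M_1\sqcup M_2)\times\{(u,r)\}$ that are smooth up to the boundary. Let
$\delta$ be the exterior derivative in $(u,r)$, and let $g=u^\cN r^\Pi$. On $\cA$
put
\[
\tA'=g(A'+\delta)g^{-1},\qquad \tA''=g^{-1}(A''+\delta)g,\qquad
\tC=\tfrac12(\tA''+\tA'),\qquad \tD=\tfrac12(\tA''-\tA').
\]
Both $\tA'$ and $\tA''$ have square zero, so $\tC\tD=-\tD\tC$. Moreover
\begin{equation}\label{Dtilde}
\tD=D_u+\cN\,\frac{du}u+\Pi\,\frac{dr}r .
\end{equation}
We form the resolvent of $\tD$, and $f(\tD)$, using the domain of $V_r$. By
\eqref{gauge}, \eqref{neumann} and elliptic regularity, the resolvent preserves
$\cA$, with bounds polynomial in $\lambda$. For the same reasons $f(\tD)$ has a
kernel that is smooth up to the boundary and in the parameters. We claim that
$\Tr_sf(\tD)$ is closed on $\widetilde S$.

\smallskip
\emph{Step 1: the boundary conditions.} Let $\cA'$ and $\cA''$ be the subspaces
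of $\cA$ defined by \eqref{tang} and \eqref{norm} respectively. Put
$\cB=\cA'\cap\cA''$. On the collar,
\[
A'=A'_N+ds\wedge\p_s,\qquad A''=A''_N-i_{\p_s}\p_s ,
\]
where $A'_N$ and $A''_N$ are the superconnections of the fibration $N$. So
$A'+\delta$ preserves the condition $\alpha_1=\alpha_2$ on $N$, and $A''+\delta$
preserves the condition $\beta_1=\beta_2$. Now $g$ carries the first condition to
\eqref{tang}, and $g^{-1}$ carries the second to \eqref{norm}. Therefore $\tA'$
preserves $\cA'$, and $\tA''$ preserves $\cA''$.

\smallskip
\emph{Step 2: the supercommutator $[\tC,f(\tD)]$ vanishes on $\cB$.} Let
$y\in\cB$ and $x=(\lambda-\tD)^{-1}y$. Both $x$ and $\tD x=\lambda x-y$ lie in
$\cB$. By Step 1,
\[
\tC x=\tA'x+\tD x\in\cA',\qquad \tC x=\tA''x-\tD x\in\cA'' .
\]
So $\tC x$ lies in the domain of $\tD$. Since $(\lambda+\tD)\tC x=\tC y$, we
conclude that
\[
\tC(\lambda-\tD)^{-1}y=(\lambda+\tD)^{-1}\tC y .
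\]
Integrating against the odd function $f$ gives $\tC f(\tD)y=-f(\tD)\tC y$.

\smallskip
\emph{Step 3: the supertrace is closed.} Write
$\tC=\widetilde\nabla+\frac u2(d^Z+d^{Z*})+L$. Here
$\widetilde\nabla=\frac12(\nabla^E+\nabla^{E*})+\delta$, and $L$ is a bundle
endomorphism. Horizontal vectors are tangent to $N$, so differentiating the
integral of the kernel over the diagonal produces no boundary term. Hence
\[
d\Tr_sf(\tD)=\Tr_s[\widetilde\nabla,f(\tD)] ,
\]
and this commutator again has a smooth kernel. Compute its supertrace in an
orthonormal basis of eigenforms of $V_r^2$. These are values of elements of
$\cB$, so by Step 2 we may replace $\widetilde\nabla$ with
$-\frac u2(d^Z+d^{Z*})-L$. The bounded operator $L$ contributes zero. So does
$d^Z+d^{Z*}$, because it preserves each of the finite dimensional, mutually
orthogonal eigenspaces. This proves the claim.

\smallskip
By \eqref{Dtilde}, Duhamel's formula and the cyclicity of the supertrace,
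\[
\Tr_sf(\tD)=\Tr_sf(D_{u,r})+\frac{du}u\Tr_s\big(\cN f'(D_{u,r})\big)
+\frac{dr}r\Tr_s\big(\Pi f'(D_{u,r})\big)+du\,dr\,\xi
\]
for some family $\xi$ of forms on $S$. The $du\,dr$ component of
$d\Tr_sf(\tD)=0$ says that
\[
r\p_r\Tr_s\big(\cN f'(D_{u,r})\big)-u\p_u\Tr_s\big(\Pi f'(D_{u,r})\big)
=ur\,d^S\xi .
\]
Applying $\varphi$ completes the proof.
\end{proof}

\section{The Mayer--Vietoris Sequence}\label{secmv}
Let $v=j+\rho+\p$ be the differential of $\cH$. We may also regard $\cH$ as a
complex with differential $\p$ alone. Let $\cK$ be the cohomology of $(\cH,\p)$,
with the differential induced by $j+\rho$. It is the direct sum of the exact
sequences
\[
0\longrightarrow(\coker\p)^k\longrightarrow H^k(Z;F)\longrightarrow(\ker\p)^k
\longrightarrow0 ,
\]
where $\p$ now denotes the map $W_1\to W_2$.

The next lemma is a special case of the known behavior of torsion forms under
filtrations \cite{Ma,Go}. We prove it directly, by the deformation to a split
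complex used in \cite{BGS} and in the appendix of \cite{BL}.

\begin{lem}\label{additive}
For any metric on $\cH$, and the induced metric on $\cK$,
\[
\T(\cH,v)\equiv\T(\cH,\p)+\T(\cK).
\]
\end{lem}
\begin{proof}
Along a path of metrics, \eqref{anomaly} shows that the derivatives of the three
terms are $\nu(\cH)$, $\nu(\cH)-\nu(\cK)$ and $\nu(\cK)$, up to $\equiv$. So it
is enough to find metrics for which all three terms tend to zero.

Let $I^k\subset\cH^k$ be the image of $v$, a flat subbundle. Choose a smooth
complement, and identify it with $I^{k+1}$ by $v$. Then
\[
\cH^k=I^k\oplus I^{k+1},\qquad
\nabla^{\cH^k}=\begin{pmatrix}\nabla^{I^k}&\gamma_k\\0&\nabla^{I^{k+1}}\end{pmatrix}.
\]
Fix metrics $g_k$ on $I^k$, and give $\cH^k$ the metric
$\epsilon^{-2k}g_k\oplus\epsilon^{-2k-2}g_{k+1}$. Multiplying each copy of $I^k$
by $\epsilon^{-k}$ is an isometry onto the metric with $\epsilon=1$. It commutes
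with the three differentials, and it replaces $\gamma_k$ by $\epsilon\gamma_k$.
As $\epsilon\to0$, each of the three complexes therefore converges to a split
one, with its differential fixed. Apply Lemma \ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mvthm}]
The complex $(\cH_r,\p)$ is the direct sum of $H(Z;F)$, with zero differential,
and of the complexes $W_1^k\to W_2^{k+1}$, shifted by $2k+2$. Multiplication by
$r$ on $W_2$ restores the $L^2$ metric and turns $\p$ into $r\p$. Hence
$\T(\cH_r,\p)=\T(W,r\p)$ by Lemma \ref{finite}. By Lemma \ref{additive}, it
remains to show that $\T(\cK_r)\to0$, where $\cK_r$ denotes $\cK$ with the metric
induced from $\cH_r$.

Let $W_1'\subset W_1$ be the kernel of $\p$, and let $W_2'\subset W_2$ be the
orthogonal complement of its image. Let $P'$ be the projection onto
$W'=W_1'\oplus W_2'$. We claim that
\begin{equation}\label{proj}
\|P_r-P'\|\to0\qquad(r\to0).
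\end{equation}
Indeed, put $u=r^{-3/2}$ and take the components of form degree zero in
\eqref{largeA}, in \eqref{largeB}, and in Lemma \ref{schur} applied to
$D^W_{ur}$. All three errors are $O(r^{1/2})$, so
$\|U_\theta^{-1}P_rU_\theta-P'\|\le Cr^{1/2}$. Since $U_\theta\to1$, this gives
\eqref{proj}.

Identify $H(Z;F)$ with $\ker V_r$ as in Lemma \ref{hodge}, and $\ker\p$ with
$W_1'$. Identify $W_2'$ with $\coker\p$ by $x\mapsto[x/r]$. These maps are
isometries, and they turn $\cK_r$ into
\[
0\longrightarrow W_2'\xrightarrow{\ P_r\ }\ker V_r
\xrightarrow{\ (1-\Pi)P'\ }W_1'\longrightarrow0 .
\]
By \eqref{omegaH} and Lemma \ref{hodge}(a), the form $\omega$ of each of these
three bundles is the compression to it of the fixed operator $\omega$ in
\eqref{Du}. For small $r$, identify $W'$ with $\ker V_r$ by the unitary part of
$P_r|_{W'}$. By \eqref{proj}, the differential and the form $\omega$ of $\cK_r$
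then converge to those of
\[
0\longrightarrow W_2'\longrightarrow W_2'\oplus W_1'\longrightarrow W_1'
\longrightarrow0 ,
\]
with the form $P'\omega P'$ on the middle term. This pair is split, because
$\omega$ commutes with $\Pi$. All these complexes are exact, so Lemma
\ref{finite} gives $\T(\cK_r)\to0$, locally uniformly on $S$.
\end{proof}

\end{document}
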